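\documentclass{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Risk-Sensitive Learning in Population Games at Large Learning Rates: Unavoidable Chaos and Strange Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by the numerical study of Metaxas and Sapsis, we analyze the planar map that couples the Multiplicative Weights Update (MWU) in a congestion game with an adaptive belief about an extreme event. That study suggested that risk sensitivity makes fast learning predictable. We prove that, whenever the interior equilibrium exists, the map has positive topological entropy for every sufficiently large learning rate. No parameter values are excluded, not even the equal equilibrium split, at which standard MWU is never chaotic. The chaos can also be observed on a set of initial conditions of positive area: at every large learning rate, a set of games of positive measure has a physical measure with a positive Lyapunov exponent. For all but countably many strengths of the risk feedback, such games occur in every interval of equilibrium flows. Periodic behavior is governed by arithmetic. When beliefs adjust quickly, attracting cycles of bounded period persist if and only if the equilibrium flow is rational. In particular, the period-five cycle previously reported as the final attractor does not survive. In the same regime, the average social cost of almost every orbit approaches the largest value compatible with the equilibrium mean.
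\end{abstract}

\section{Introduction}\label{intro}

Two-action population congestion games are a basic test case for learning dynamics. They have a unique equilibrium, and agents using the Multiplicative Weights Update (MWU) reach it if they learn slowly. Faster learning produces cycles and chaos \cite{ppp}. Chotibut, Falniowski, Misiurewicz and Piliouras \cite{family,route} proved that the resulting interval map is Li--Yorke chaotic for all large learning rates, unless the equilibrium splits the population equally. In that exceptional case, every orbit tends to a fixed point or a two-cycle.

Chaos has since been established for other regularizers \cite{forel}, adaptive learning rates \cite{adaptive} and heterogeneous populations \cite{hetero}. For the standard interval map, recent work describes hyperbolic invariant sets \cite{kzc}, natural invariant measures \cite{natural} and periodic windows \cite{strange}. It is also known that if the equilibrium flow is rational and the learning rate is large, a single cycle attracts almost every orbit \cite{eos}. Positive entropy and chaos seen from typical initial conditions are therefore separate questions.

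Metaxas and Sapsis \cite{ms} recently added a second variable, the population's belief about a rare event that affects one action. They proved that time averages converge to the stationary equilibrium, and they charted the bifurcations of the planar system numerically. Their evidence for chaos is computational and concerns particular parameter sets. They also concluded that chaos ends as the learning rate grows, leaving a single attracting cycle that never bifurcates again. To our knowledge, neither the presence of chaos nor its disappearance has been proved for this model. The period-three and Schwarzian-derivative arguments used for the interval map are not available in the plane.

The present work treats large learning rates rigorously. Theorem~\ref{thm1} shows that the system is chaotic at all large learning rates, for every choice of the other parameters that admits an interior equilibrium. Risk sensitivity thus removes the one exception of the classical theory. Theorem~\ref{thm2} gives chaotic attractors with basins of positive area, for parameter sets of positive measure and arbitrarily large learning rates. Neither theorem assumes weak coupling or short memory. Proposition~\ref{propper} determines when periodic attractors persist and corrects the description of the final regime in \cite{ms}. Proposition~\ref{propcost} evaluates the limiting social cost.

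Several of our tools come from earlier work. Passing to infinite intensity of choice follows Brock and Hommes \cite{bh}, and is related to the anti-integrable limit \cite{aubry} and to the comparison with rotations in \cite{eos}. Obtaining strange attractors by rescaling near a homoclinic tangency is the method of \cite{pt,mv}, and our last step is an application of Berger's theorem \cite{berger}. The counting argument in Lemma~\ref{lemcycle} is adapted from the theory of piecewise contractions \cite{kr,gaivao}; see also \cite{npr}. The new ingredients are a branching property caused by the belief variable (Proposition~\ref{propreturn}) and the reduction of long return maps of the planar system to the Ricker family.

Section~\ref{sec2} presents the model and its limit. Section~\ref{sec3} contains the main results, and Section~\ref{sec4} summarizes them. Auxiliary lemmas are proved in Appendix~\ref{app}. No result relies on simulation.

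\section{Model and fundamental properties}\label{sec2}

We first recall the learning rule. We then choose coordinates in which the learning rate only controls the steepness of one sigmoid, and study the limit in which that sigmoid becomes a step.

\subsection{Risk-sensitive MWU}

Let $x_n\in(0,1)$ be the share of agents using the risky action, and let $q_n\in[0,1]$ be their belief. The map $f$ of \cite{ms} is
\begin{equation}\label{sys}
x_{n+1}=\frac{x_n}{x_n+(1-x_n)\exp\big(a(x_n-b+cq_n)\big)},\qquad
q_{n+1}=(1-k)q_n+k(p_0+p_1x_n).
\end{equation}
Here $a>0$ is the intensity of choice, which we call the learning rate. The parameter $b\in(0,1)$ is the equilibrium without risk, $k\in(0,1)$ is the speed of belief adjustment, and $c>0$ is the effective intensity of the event. The risk signal has coefficients $p_0,p_1>0$ with $p_0+p_1\le1$. If $b\le cp_0$, all orbits converge to $(0,p_0)$ \cite{ms}, so we assume $b>cp_0$ throughout. Set
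\[
r=cp_1,\qquad \theta=\frac{b-cp_0}{1+r},\qquad \rho=\frac r{1+r},\qquad \lambda=1-k,\qquad A=a(1+r).
\]
The number $\theta$ is the equilibrium flow, denoted $x^\star$ in \cite{ms}. It ranges over $(0,1-\rho)$.

\subsection{Normal form and basic identities}\label{secnormal}

Let $\sigma(t)=1/(1+e^{-t})$ and
\[
v=\frac1A\log\frac x{1-x},\qquad W=\frac{q-p_0}{kp_1},\qquad s=v-\rho W.
\]
In these coordinates, \eqref{sys} becomes the map $F$ of the plane given by
\begin{equation}\label{normal}
s_{n+1}=s_n+\theta-x_n,\qquad W_{n+1}=\lambda W_n+x_n,
\end{equation}
with $x_n=\sigma(Av_n)$ and $v_n=s_n+\rho W_n$. Put $g_n=1-\rho\lambda^{n-1}\in[1-\rho,1)$. For any sequence $(x_n)$, equations \eqref{normal} imply
\begin{gather}
v_{n+1}-v_n=\theta-\rho kW_n-(1-\rho)x_n,\label{step}\\
v_n=v_0+n\theta-\rho(1-\lambda^n)W_0-\sum_{i=0}^{n-1}g_{n-i}x_i,\qquad
W_n=\lambda^nW_0+\sum_{i=0}^{n-1}\lambda^{n-1-i}x_i.\label{iter}
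\end{gather}
With $d=Ax(1-x)$ and $\Gamma=(\rho-\lambda)A=a(k(1+r)-1)$, the derivative in the coordinates $(s,W)$ satisfies
\begin{equation}\label{jac}
DF=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}+d\begin{pmatrix}-1&-\rho\\1&\rho\end{pmatrix},\qquad
\det DF=\lambda+\Gamma x(1-x).
\end{equation}

Let $I=[0,1/k]$, which corresponds to $p_0\le q\le p_0+p_1$. Any compact interval $I'\supset I$ is forward invariant for $W$. If $W\in I'$ and $|s|$ is large, then $x-\theta$ has the sign of $s$. Since also $|s_{n+1}-s_n|<1$, the rectangle $[-S,S]\times I'$ is forward invariant for all large $S$. Summing the first equation of \eqref{normal} now recovers the convergence $\frac1n\sum_{i<n}x_i\to\theta$ proved in \cite{ms}.

\subsection{The relay limit}\label{secrelay}

The \emph{relay map} is \eqref{normal} with $x_n=1$ if $v_n\ge0$ and $x_n=0$ if $v_n<0$. We call these values of $x_n$ \emph{symbols}. For $W\in I$, the symbol is $1$ when $s\ge0$ and $0$ when $s<-\rho/k$. Hence the rectangle
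\[
\mathcal D=[-1-\rho/k,\,1]\times I
\]
is forward invariant.

The smooth map attains all intermediate values of $x$ in a thin layer around $v=0$. To account for them, start from $v_0=0$ and $W_0=W\in I$, take an arbitrary $x_0=\xi\in(0,1)$, and use the relay rule afterwards. This trajectory also stays in $\mathcal D$. We call $\xi$ a \emph{return of length $n$ for $W$} if $v_1,\dots,v_{n-1}\neq0$ and $v_n=0$.

\begin{proposition}\label{propreturn}
For all $\theta,\rho,\lambda\in(0,1)$, every $W\in I$ has at least two returns.
\end{proposition}

\begin{proof}
The substitution $(v,W,x,\theta)\mapsto(-v,1/k-W,1-x,1-\theta)$ preserves \eqref{normal} and the relay rule off $v=0$. We may therefore assume $\theta\le1/2$.

Suppose there is at most one return. Then some open interval $E\subset(0,1)$ of length $1/2$ contains none. We claim that each $x_n$, $n\ge1$, is constant for $\xi\in E$. Indeed, if this holds before time $n$, then by \eqref{iter} the function $v_n$ is affine on $E$ with slope $-g_n$. It has no zero there, so its sign is constant.

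Each symbol $0$ raises $s$ by $\theta$, and each symbol $1$ lowers it by $1-\theta$. Since $s_n$ is bounded, runs of equal symbols have length at most some $L$. Consequently $W_n\ge\lambda^L$ for $n>L+1$, and there are infinitely many such $n$ with $x_n=0$ and $x_{n+1}=1$. For these $n$, equation \eqref{step} gives
\[
-(\theta-\rho k\lambda^L)<v_n<0\qquad\text{for all }\xi\in E.
\]
The values of $v_n$ on $E$ fill an interval of length $g_n/2$. Letting $n\to\infty$ yields $1/2\le\theta-\rho k\lambda^L<1/2$, a contradiction.
\end{proof}

At $\theta=1/2$, the contradiction comes entirely from the term $\rho k\lambda^L$, that is, from the belief variable.

We also need periodic orbits of the relay map. A \emph{pure cycle} is a periodic orbit on which $v\ne0$. If its period is $N$, its symbols sum to $N\theta$. Thus $\theta$ is rational and its denominator divides $N$. A pure cycle can be translated in $s$ until one of its points reaches $v=0$. We call it \emph{simple} if the smallest positive value of $v$ is attained at only one of its points.

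\section{Chaotic dynamics at large learning rates}\label{sec3}

We now transfer these structures to the smooth map. Returns produce topological entropy, while pure cycles produce both chaotic and periodic attractors.

\subsection{Chaos for all parameter values}

Let $\mathcal N=\{n\ge1:\ n\theta+\rho\lambda^{n-1}<1\}$. This finite set contains $1$. Let $z\ge1$ solve $\sum_{n\in\mathcal N}z^{-n}=1$.

\begin{theorem}\label{thm1}
Fix any $k\in(0,1)$, $r>0$ and $\theta\in(0,1-\rho)$. There are $h_0>0$ and $a_0$ such that, for every $a\ge a_0$, the map $f$ has a compact invariant set in $\{0<x<1\}$ on which it has topological entropy at least $h_0$ and is Li--Yorke chaotic. If $r<1$, one can take $h_0\ge\log z$.
\end{theorem}

\begin{proof}
A \emph{crossing arc} is the graph $W=\psi(v)$ of a $C^1$ function $\psi:[-A^{-1/2},A^{-1/2}]\to I$ with $|\psi'|\le2/(1-\rho)$. Its \emph{height} is $\psi(0)$.

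For each $W\in I$, choose two returns by Proposition~\ref{propreturn}. Apply Lemma~\ref{lemarc} to both, with $\eta$ less than a quarter of their distance. By compactness of $I$, there are $N$, $\eta_0>0$ and $A_0$ with the following property. For $A\ge A_0$, every crossing arc contains two subarcs whose $x$-coordinates are at least $\eta_0$ apart, and each is mapped onto a crossing arc in at most $N$ steps.

Repeat this choice $l$ times, starting from one arc, and select a point in each of the $2^l$ resulting subarcs. Any two of these points make the same choices up to a common time, at most $(l-1)N$, at which their $x$-coordinates differ by at least $\eta_0$. All the orbits stay in a forward-invariant rectangle $\mathcal K=[-S,S]\times I$. Hence
\[
h_{\rm top}(F|_{\mathcal K})\ge\frac{\log2}{N}.
\]
The restriction of $F$ to $\bigcap_nF^n(\mathcal K)$ is surjective and has the same entropy. A continuous surjection of a compact metric space with positive entropy is Li--Yorke chaotic \cite{bgkm}. This proves the first assertion.

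Now let $r<1$. Put $\beta=(1+r)\theta<1$, and consider heights with $m=kW\in[0,\beta]$. We claim that, for each $n\in\mathcal N$,
\[
\xi_n(m)=\frac{n\theta-\rho(1+\lambda+\dots+\lambda^{n-1})m}{g_n}
\]
is a return of length $n$ with $x_1=\dots=x_{n-1}=0$. By \eqref{iter}, these symbols give $v_n=0$. We have $\xi_n\le n\theta/g_n<1$ and $\xi_1=\beta-rm>0$. For $n\ge2$,
\[
\xi_n(0)>2\theta>\xi_1(0),\qquad \xi_n(\beta)>2\theta(1-r)>\xi_1(\beta).
\]
These functions are affine, so $\xi_n>\xi_1$ on $[0,\beta]$. Therefore $v_1=g_1(\xi_1-\xi_n)<0$. By \eqref{step}, the sequence $v_1,\dots,v_n$ is convex, since $W_j$ decreases along it. Thus $v_j<0$ for $1\le j<n$, which proves the claim.

The value of $kW_n$ at the end of this return is
\[
\varphi_n(m)=\frac{\lambda^{n-1}\big((\lambda-\rho)m+nk\theta\big)}{g_n}.
\]
The inequality $nk\lambda^{n-1}\le1-\lambda^n$ gives $\varphi_n(0)<\beta$ and $\varphi_n(\beta)<\beta$, so $\varphi_n<\beta$ on $[0,\beta]$. Apply Lemma~\ref{lemarc} and compactness again. For large $A$, each crossing arc with height in $[0,\beta/k]$ has uniformly separated subarcs, indexed by $n\in\mathcal N$, which $F^n$ maps onto arcs of the same kind. We obtain as many separated orbit segments of length $L$ as there are ways to write $L$ as an ordered sum of elements of $\mathcal N$. These numbers satisfy $C_L=\sum_{n\in\mathcal N}C_{L-n}$ and $C_L\ge1$, so they grow at least as a constant times $z^L$.
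\end{proof}

\subsection{Strange attractors}

The invariant set of Theorem~\ref{thm1} need not attract typical orbits. We say that $f$ has \emph{observable chaos} if it has a nonatomic ergodic invariant probability measure, compactly supported in $\{0<x<1\}$, that has a positive Lyapunov exponent and is physical. Physical means that its basin, the set of points whose empirical distributions converge to it, has positive area. The measures we construct come from Sinai--Ruelle--Bowen (SRB) measures of H\'enon-like return maps. We write $\mathbb Q(k)$ for the countable field generated by $k$.

\begin{theorem}\label{thm2}
Fix $k\in(0,1)$ and $r>0$.
\begin{enumerate}
\item[(i)] For every sufficiently large $a$, the set of $\theta\in(0,1-\rho)$ with observable chaos has positive Lebesgue measure.
\item[(ii)] If $r\notin\mathbb Q(k)$, statement (i) holds with $(0,1-\rho)$ replaced by any nonempty open subinterval.
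\item[(iii)] If $r\notin\mathbb Q(k)$, then for all $\theta$ in a dense $G_\delta$ subset of $(0,1-\rho)$, the set of $a$ with observable chaos has positive measure in every half-line $[a_1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the return map.} Suppose that $\theta_0$ has a simple pure cycle $(v_j^\circ,W_j^\circ)$ of period $N$, with symbols $\omega_j$. Translate and relabel it so that $v_0^\circ=0$ and $\omega_0=1$, while $v_j^\circ\ne0$ for $0<j<N$. Both symbols occur, so $W_0^\circ$ is interior to $I$. We link the parameters by
\begin{equation}\label{tau}
NA(\theta_0-\theta)=\tau\in[2,3],
\end{equation}
and use this relation in two ways. Either $A$ is fixed and large and $\tau$ parametrizes $\theta$, or $\theta<\theta_0$ is fixed and close to $\theta_0$ and $\tau$ parametrizes $A$. In both cases we use the coordinates
\[
v=\frac{\log A-y}{A},\qquad W=W_0^\circ-\frac wA.
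\]

Let $A\to\infty$ with $(y,w)$ in a compact set. Then $A(1-x_0)=e^y/(1+e^y/A)\to e^y$. By induction using \eqref{iter}, $v_j\to v_j^\circ\neq0$ for $0<j<N$, so that $x_j-\omega_j$ is exponentially small in $A$. These estimates also hold for derivatives in $(y,w,\tau)$. In the second parametrization this is because $\partial_\tau=(A/\tau)\partial_A$. Now subtract from \eqref{iter} the same identities for the cycle. It follows that $F^N$ converges, in $C^2$ on compact sets of $(y,w,\tau)$, to
\begin{equation}\label{returnmap}
(y,w)\mapsto\big(y+\tau-g_Ne^y-\rho(1-\lambda^N)w,\ \ \lambda^Nw+\lambda^{N-1}e^y\big).
\end{equation}
This limit depends on the cycle only through $N$. As $N\to\infty$, it converges in the same sense to
\[
\widehat R_\tau(y,w)=(R_\tau(y)-\rho w,\,0),\qquad R_\tau(y)=y+\tau-e^y.
\]
The map $R_\tau$ is the Ricker map in a logarithmic coordinate.

\emph{Step 2: reduction to the quadratic family.} Let $\varepsilon_0$ be the constant of Lemma~\ref{lemberger}. Take $\ell$, $\tau(\nu)$ and $\kappa(\nu)$ from Lemma~\ref{lemricker}, with accuracy $\varepsilon_0/3$. We have
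\[
\widehat R_\tau^{\,\ell}(y,w)=\big(R_\tau^{\ell-1}(R_\tau(y)-\rho w),\,0\big).
\]
Substitute $\tau=\tau(\nu)$, $y=\kappa(\nu)X$ and $w=\delta Y$. For a small fixed $\delta>0$, the resulting family is within $2\varepsilon_0/3$ of $(X^2+\nu,0)$ in $C^2([-4,4]^3)$. None of these choices depends on the cycle.

By continuity of composition, the same rescaled iterate is within $\varepsilon_0$ of $(X^2+\nu,0)$ for every family sufficiently $C^2$-close to $\widehat R$ on a suitable compact set. By Step 1, there is $N_0=N_0(k,r)$ such that $F^N$ is such a family whenever $N\ge N_0$ and $A$ is large, depending on the cycle.

Lemma~\ref{lemberger} then gives a set of $\tau$ of positive measure for which $F^{N\ell}$ has an ergodic physical SRB measure $\mu$. For large $A$, the rescaled square lies in the forward-invariant strip $W\in I$, and so in the phase space of $f$. The average of $F^j_*\mu$ over $0\le j<N\ell$ is $F$-invariant, ergodic and nonatomic. It has a positive exponent, and its basin contains that of $\mu$. Hence $f$ has observable chaos for these $\tau$.

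\emph{Step 3: the choice of cycles.} For (i), take $N\ge N_0$ with $\theta_0=1/N<1-\rho$. Consider a periodic solution of \eqref{normal} driven by the word $10^{N-1}$. By \eqref{step}, $v_1<v_0=v_N$, and the sequence $v_1,\dots,v_N$ is convex. Thus $v_j<v_0$ for $0<j<N$. A translation in $s$ makes $v_0$ positive and the other values negative. This gives a simple pure cycle, and the first parametrization in \eqref{tau} proves (i).

If $r\notin\mathbb Q(k)$, Lemma~\ref{lemcycle} provides a simple pure cycle for every rational $\theta_0$. Rationals with denominator at least $N_0$ are dense, which proves (ii).

Finally, fix an integer $a_1$. By the second parametrization, each such rational is the right endpoint of an open interval of $\theta$ for which observable chaos occurs on a positive-measure set of $a\ge a_1$. The union of these intervals is open and dense. Intersecting over $a_1$ proves (iii).
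\end{proof}

\subsection{Periodic attractors and social cost}

The next result identifies the periodic behavior that does persist. Part (i) is a planar counterpart of the existence statement in \cite{eos}. Part (ii) concerns fast belief adjustment, $k(1+r)>1$. This range contains the whole Neimark--Sacker curve of the equilibrium found in \cite{ms}.

\begin{proposition}\label{propper}
(i) If $\theta$ is rational, there is a multiple $N$ of its denominator such that $f$ has an attracting cycle of period $N$ for all large $a$.

(ii) Let $k(1+r)>1$, and let $\delta_N$ be the fractional part of $N\theta$. If $f$ has an attracting cycle of period $N$ in $\{0<x<1\}$, then
\begin{equation}\label{necessary}
a\,\big(k(1+r)-1\big)\,\lambda^{N-1}\,\delta_N(1-\delta_N)\le1.
\end{equation}
Thus, in this range, attracting cycles of bounded period exist for arbitrarily large $a$ if and only if $\theta$ is rational.
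\end{proposition}

\begin{proof}
(i) Take a pure cycle from Lemma~\ref{lemcycle}, with period $N$ and symbols $\omega_j$. Translate it so that the values of $v$ nearest to zero on the two sides are $\pm\gamma$. Let $(t,w)$ be the displacement in $(s,W)$ from its initial point, with $|t|\le\gamma/2$ and $|w|\le\gamma/4$. On this rectangle, $F^N$ converges in $C^1$ to $(t,\lambda^Nw)$. For large $A$ and each $t$, its second component therefore has a unique fixed point $w(t)$, which is continuous in $t$ and uniformly $o(1)$.

Along this curve, $F^N$ changes $t$ by $\sum_j(\omega_j-x_j)$. At $t=\gamma/2$, one negative term has size $e^{-A(\gamma/2+o(1))}$, while every positive term is at most $e^{-A(3\gamma/2+o(1))}$. The sum is thus negative. Likewise it is positive at $t=-\gamma/2$, so $F^N$ has a fixed point.

Let $M=DF^N$ at this point, and let $\Delta=\sum_jAx_j(1-x_j)$. This number is positive and exponentially small. By \eqref{jac},
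\[
\operatorname{tr}M=1+\lambda^N-g_N\Delta+O(\Delta^2),\qquad
\det M=\lambda^N+\lambda^{N-1}(\rho-\lambda)\Delta+O(\Delta^2).
\]
Hence $1-\operatorname{tr}M+\det M=(1-\lambda^N)\Delta+O(\Delta^2)>0$. The multipliers are real and close to $1$ and $\lambda^N$, so both lie in $(0,1)$.

(ii) On a cycle of period $N$ we have $\sum_jx_j=N\theta$. The concave function $\sum_jx_j(1-x_j)$ attains its minimum over this slice of $[0,1]^N$ at a vertex. A vertex has at most one noninteger coordinate, so the minimum is $\delta_N(1-\delta_N)$. Since $\Gamma>0$, equation \eqref{jac} gives
\[
\det DF^N\ge\lambda^{N-1}\Gamma\,\delta_N(1-\delta_N).
\]
At an attracting cycle, this determinant is at most $1$.
\end{proof}

The normalized social cost is $\mathcal C(x)=(1-b)x^2+b(1-x)^2$. As observed in \cite{ms}, its average excess $\mathcal E_n=\frac1n\sum_{i<n}\mathcal C(x_i)-\mathcal C(\theta)$ is asymptotically the variance of the orbit. For standard MWU with $b=1/2$, this cost is known to approach its worst value \cite{route}. With fast belief adjustment, the analogous statement holds for every $\theta$, whichever attractor is reached.

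\begin{proposition}\label{propcost}
If $k(1+r)>1$, then for every $a>0$ and almost every initial condition,
\[
\theta(1-\theta)-\frac{\log(1/\lambda)}{4\log\big(1+\Gamma/(4\lambda)\big)}
\le\liminf_{n\to\infty}\mathcal E_n\le\limsup_{n\to\infty}\mathcal E_n\le\theta(1-\theta).
\]
The gap between the two bounds is $O(1/\log a)$.
\end{proposition}

\begin{proof}
Since the averages of $x_i$ tend to $\theta$,
\[
\mathcal E_n=\theta(1-\theta)-\frac1n\sum_{i<n}x_i(1-x_i)+o(1).
\]
This gives the upper bound. Next, $F$ is injective. Indeed, a preimage of $(s',W')$ is determined by its value of $x$, which solves
\[
x=\sigma\big(A(s'-\theta+\rho W'/\lambda+(1-\rho/\lambda)x)\big),
\]
and the right side decreases in $x$ because $\rho>\lambda$.

On any forward-invariant rectangle $\mathcal K$ of Section~\ref{secnormal}, we therefore have $\int_{\mathcal K}\det DF^n\le\operatorname{area}(\mathcal K)$. So $\sum_nn^{-2}\det DF^n$ is finite almost everywhere, and \eqref{jac} yields
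\[
\limsup_{n\to\infty}\frac1n\sum_{i<n}\log\Big(1+\frac\Gamma\lambda x_i(1-x_i)\Big)\le\log\frac1\lambda.
\]
By concavity, $\log(1+\Gamma u/\lambda)\ge4u\log(1+\Gamma/(4\lambda))$ for $u\in[0,1/4]$. The lower bound follows.
\end{proof}

\subsection{A note on the previously studied parameters}

The main example of \cite{ms} has $b=0.3$, $c=500$, $p_0=10^{-5}$ and $p_1=10^{-3}$. Thus $r=1/2$, $\rho=1/3$ and $\theta=59/300$. For every $k$ we have $\mathcal N\supset\{1,2,3\}$, so the entropy exceeds $\log1.83$ at all large $a$. For the value $k=0.865$ used there, $\mathcal N=\{1,\dots,5\}$ and the entropy exceeds $\log1.96$.

For this $k$, inequality \eqref{necessary} excludes every attracting cycle of period five once
\[
a>\frac{3600}{59\cdot0.2975\cdot0.135^4},
\]
and in particular for $a\ge6.2\times10^5$. More generally, only periods divisible by $300$ can persist. By Proposition~\ref{propper}(i), one such period does.

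This threshold is crude. The following observation is heuristic and is not used in any proof. The flow $59/300$ lies just below $1/5$. In the second example of \cite{ms}, where the last observed period is seven, the flow $173/607$ lies just below $2/7$. Both cycles appear to be the stable fixed point of \eqref{returnmap}. In the first example \eqref{tau} reads $\tau=a/40$, and the Ricker fixed point loses stability at $\tau=2$. This suggests that the five-cycle already doubles near $a=80$.

\section{Summary and conclusions}\label{sec4}

We have shown that an adaptive perception of risk does not remove chaos from fast learning. Whenever the interior equilibrium exists, the topological entropy stays bounded away from zero as the learning rate grows. This includes the equal split, where the classical rule is regular. Chaotic physical measures occur at every large learning rate for a set of games of positive measure. For topologically generic games, they keep recurring as the learning rate increases.

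Stable cycles persist at rational equilibrium flows. With fast belief adjustment, their periods diverge at irrational flows, and the excess social cost of almost every orbit approaches $\theta(1-\theta)$. In a routing interpretation, nearly all agents then take the same route in nearly every round, although the average flow is at equilibrium.

Two questions remain open. First, the thresholds on $a$ in Theorems~\ref{thm1} and \ref{thm2} are not explicit, so our results do not certify the attractors computed in \cite{ms} at moderate $a$. Second, we do not know whether Theorem~\ref{thm2}(iii) holds for every $r$ and Lebesgue almost every $\theta$. For a fixed rational $\theta$ and very large $a$, almost every orbit may still converge to a cycle, as happens in one dimension.

\appendix

\section{Omitted details from Section 3}\label{app}

This appendix proves two lemmas on the relay limit and two lemmas used in the reduction to the quadratic family.

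\subsection{Crossing arcs and pure cycles}

\begin{lemma}\label{lemarc}
Let $\xi^*$ be a return of length $n$ for $W^*\in I$, ending at $W_n=W_n^*$. For every small $\eta>0$, there are a neighborhood $U$ of $W^*$ and a number $A_0$ with the following property. If $A\ge A_0$, each crossing arc with height in $U$ has a subarc on which $|x-\xi^*|\le\eta$, and which $F^n$ maps onto a crossing arc with height within $2\eta$ of $W_n^*$.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_{n-1}$ be the symbols of the return. Substitute $v_0=0$, $W_0=W$, $x_0=\xi$ and $x_i=\omega_i$ in \eqref{iter}. This defines affine functions $V_j(W,\xi)$ for $v_j$ and $Z(W,\xi)$ for $W_n$. Let $E=[\xi^*-\eta,\xi^*+\eta]$. For small $\eta$, and then small $U$, we have $E\subset(0,1)$ and the following hold on $\overline U\times E$:
\begin{itemize}
\item for $0<j<n$, the function $V_j$ is nonzero, with the sign prescribed by $\omega_j$;
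\item $V_n$ is positive at the left end of $E$ and negative at the right end;
\item $|Z-W_n^*|\le3\eta/2$.
\end{itemize}

Given a crossing arc with height $W\in U$, parametrize part of it by $x_0=\xi\in E$. Then $v_0=A^{-1}\log(\xi/(1-\xi))$. By the slope bound, $(v_0,W_0)-(0,W)\to0$ in $C^1(E)$, uniformly over such arcs. Away from $v=0$, the function $\sigma(Av)$ converges to the step function in $C^1$. Induction in \eqref{iter} therefore gives $x_j-\omega_j\to0$ for $0<j<n$, and then
\[
(v_n,W_n)-(V_n,Z)(W,\cdot)\to0\quad\text{in }C^1(E),
\]
again uniformly. The comparison curve is a segment crossing $v=0$, with $\partial_\xi V_n=-g_n$ and $|dW/dv|=\lambda^{n-1}/g_n\le1/(1-\rho)$. Since $I$ is invariant, for large $A$ the image contains a crossing arc with the stated height.
\end{proof}

\begin{lemma}\label{lemcycle}
For every rational $\theta\in(0,1)$, the relay map has a pure cycle. If $r\notin\mathbb Q(k)$, every pure cycle is simple.
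\end{lemma}

\begin{proof}
Let $Q$ be the denominator of $\theta$, and fix $T$ with $(2T^2+1)\lambda^T<1$. The first $T$ symbols of $(s,W)$ are determined by the signs of finitely many functions $s+\rho\lambda^jW+\text{const}$, with $0\le j<T$. Choose $\delta$ so small that, for each $j$, an axis-parallel square of side $\delta$ meets at most one of the corresponding parallel zero lines.

The at most $T$ lines meeting such a square divide it into at most $2T^2+1$ cells, counting edges and vertices. On each cell the first $T$ symbols are constant, and the $T$th iterate is affine with linear part $\operatorname{diag}(1,\lambda^T)$. The image of the cell thus lies in another square of side $\delta$. By induction, orbits in $\mathcal D$ produce at most $C(2T^2+1)^l$ words of length $L=lT$, with $C$ independent of $l$.

Each word of length $L$ confines the subsequent value of $W$ to a closed interval of length $\lambda^L/k$. For large $l$, the union $K$ of these intervals has measure less than $1/(\rho Q)$. Every orbit in $\mathcal D$ has $W_n\in K$ for $n\ge L$. The closed set $-\rho K+Q^{-1}\mathbb Z$ misses some $s_0\in[0,1]$, say by a distance $\eta>0$. The orbit of $(s_0,0)$ satisfies $s_n\in s_0+Q^{-1}\mathbb Z$, so $|v_n|\ge\eta$ for all $n\ge L$.

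Since $s_n$ takes finitely many values, there are $L\le n_1<n_2$ with $s_{n_1}=s_{n_2}$ and $|W_{n_1}-W_{n_2}|<\eta$. By induction, the orbits of these two points have the same symbols and the same $s$-coordinates forever. The symbols and $s_n$ are thus eventually periodic, and $W_n$ approaches a periodic sequence. The limit is a periodic orbit with $|v|\ge\eta$.

On any pure cycle, $s_i-s_j\in\mathbb Q$, and $W_i\in\mathbb Q(k)$ by \eqref{iter}. If two distinct points have the same $v$, then $W_i\ne W_j$ and $\rho=(s_j-s_i)/(W_i-W_j)\in\mathbb Q(k)$. This forces $r\in\mathbb Q(k)$.
\end{proof}

\subsection{Connection to the quadratic family}

The next lemma is a one-dimensional form of the rescaling in \cite{pt}. We verify its nondegeneracy conditions for $R_\tau(y)=y+\tau-e^y$.

\begin{lemma}\label{lemricker}
For every $\varepsilon>0$, there are an integer $\ell$ and smooth functions $\tau:[-4,4]\to(2,3)$ and $\kappa:[-4,4]\to\mathbb R\setminus\{0\}$, with $\tau'\ne0$, such that
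\[
\kappa(\nu)^{-1}R^\ell_{\tau(\nu)}\big(\kappa(\nu)X\big)
\]
is $\varepsilon$-close to $X^2+\nu$ in $C^2([-4,4]^2)$.
\end{lemma}

\begin{proof}
Let $\tau\in[2.8,3]$. The only critical point of $R_\tau$ is $0$, and it is nondegenerate. The fixed point $\log\tau$ has multiplier $\Lambda=1-\tau<-1$. Write $y_j=R_\tau^j(0)$ and $E_j=e^{y_j}$. Then $y_1=\tau-1$, $E_1>6$, $y_2=2\tau-1-E_1<-1$ and $E_2<1/2$. Set
\[
D(\tau)=y_3-\log\tau=3\tau-1-E_1-E_2-\log\tau.
\]
We have $D(2.8)>7.4-6.05-0.25-1.03>0$ and $D(3)<8-7-1=0$. Moreover,
\[
D'(\tau)=1-1/\tau-(E_1-2)(1-E_2)<0.
\]
So $D$ has a simple zero $\tau_*\in(2.8,3)$. Since $y_1,y_2\ne0$, we also have $(R_{\tau_*}^3)''(0)\ne0$.

Next, at $\tau=\tau_*$, we find a backward orbit of $0$ that converges to the fixed point. The map $R_\tau$ sends $[0,\tau-1]$ decreasingly onto $[y_2,\tau-1]$. Its inverse $h$ maps $[0,\tau-1]$ into itself, and $h^j(0)\in(0,\tau-1)$ for $j\ge1$. A two-cycle $y<y'$ in $[0,\tau-1]$ would satisfy $e^y=\tau-u$ and $e^{y'}=\tau+u$, where $u=y'-y\in(0,\tau-1]$. Then $u$ would be a zero of
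\[
\log\frac{\tau+u}{\tau-u}-u.
\]
This convex function vanishes at $0$ and is negative at $\tau-1$, because $y_2<0$. It therefore has no such zero. A continuous decreasing interval map without two-cycles has only convergent orbits, so $h^j(0)\to\log\tau$.

By Koenigs' theorem, there is a local coordinate $L_\tau$ at the fixed point, analytic in $(y,\tau)$, with $L_\tau\circ R_\tau=\Lambda L_\tau$. Fix $j$ so large that $h^j(0)$ lies well inside this chart. For $\tau$ near $\tau_*$, the map $P_\tau=R_\tau^j\circ L_\tau^{-1}$ has a simple zero $t(\tau)$, with slope $\gamma_2(\tau)\ne0$. Also,
\[
T_\tau(y):=L_\tau(R_\tau^3(y))=D_1(\tau)+\gamma_1(\tau)y^2+O(y^3),
\]
where $\gamma_1\neq0$ and $D_1$ has a simple zero at $\tau_*$. Whenever $\Lambda^nT_\tau(y)$ is close to $t(\tau)$, we have
\[
R_\tau^{j+n+3}(y)=P_\tau\big(\Lambda^nT_\tau(y)\big).
\]

Put $\eta=\Lambda^{-n}$ and $\kappa=\eta/(\gamma_1\gamma_2)$, and define $\tau=\tau_n(\nu)$ by
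\[
D_1(\tau)=\eta\,t(\tau)+\frac{\eta^2\nu}{\gamma_1\gamma_2^2}.
\]
The right side tends to zero, with all its derivatives, as $n\to\infty$. By the implicit function theorem, $\tau_n$ is defined on $[-4,4]$ for large $n$. Furthermore, $\tau_n\to\tau_*$ and $\eta\to0$ in $C^2$ as functions of $\nu$. The equation also expresses $\nu$ as a smooth function of $\tau$, so $\tau_n'\ne0$. Substitution gives
\[
\Lambda^nT_\tau(\kappa X)=t+\frac{\eta(X^2+\nu)}{\gamma_1\gamma_2^2}+O(\eta^2),
\qquad
\kappa^{-1}R_\tau^{j+n+3}(\kappa X)=X^2+\nu+O(\eta).
\]
The last remainder is $\eta$ times a fixed analytic function of $(X,\nu,\tau,\eta)$. It therefore tends to zero in $C^2([-4,4]^2)$. Take $\ell=j+n+3$ with $n$ large.
\end{proof}

We use the main theorem of Berger \cite{berger} in the following form. There is $\varepsilon_B>0$ such that, if $B:\mathbb R^3\to\mathbb R^2$ has $C^2$ norm less than $\varepsilon_B$, then for a set of $\nu\ge-2$ of positive Lebesgue measure the map
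\[
(X,Y)\mapsto(X^2+\nu,0)+B(X,Y,\nu)
\]
has an ergodic, hyperbolic, physical SRB probability measure. Such a measure is nonatomic and has a positive Lyapunov exponent. The map need not be invertible. We need a local version of this statement.

\begin{lemma}\label{lemberger}
There is $\varepsilon_0>0$ with the following property. Let $\Phi_\nu(X,Y)$ be $\varepsilon_0$-close to $(X^2+\nu,0)$ in $C^2([-4,4]^3)$. Then, for a set of $\nu\in[-2,1]$ of positive measure, $\Phi_\nu$ has a measure as above that is supported in $[-3,3]^2$ and whose basin has positive area in $[-4,4]^2$.
\end{lemma}

\begin{proof}
Let $B=\Phi_\nu-(X^2+\nu,0)$. Fix a smooth cutoff $\zeta$, equal to $1$ on $[-3,3]$ and supported in $(-4,4)$. Fix also a diffeomorphism $\chi:\mathbb R\to(-4,4)$ that is the identity on $[-3,3]$ and has bounded first and second derivatives. For small $\varepsilon_0$, the function
\[
\widetilde B(X,Y,\nu)=\zeta(X)\zeta(\nu)B(X,\chi(Y),\nu)
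\]
has $C^2$ norm less than $\min(\varepsilon_B,1/2)$. Berger's theorem applies to the corresponding family $\widetilde\Phi_\nu$.

If $\nu\ge1$, each step increases $X$ by at least $1/4$, so there is no invariant probability measure. If $\nu\in[-2,1]$, every orbit that reaches $|X|\ge3$ escapes to infinity. Thus orbits in the basin stay in $|X|<3$, and they satisfy $|Y|\le1/2$ after one step. The measure is therefore supported where $\widetilde\Phi_\nu=\Phi_\nu$. For $(X,Y)$ in its basin, the $\widetilde\Phi_\nu$-orbit agrees from the first step on with the $\Phi_\nu$-orbit of $(X,\chi(Y))$. Since $\chi$ is a diffeomorphism, these points form a set of positive area.
\end{proof}

\end{document}
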